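\documentstyle[aps,preprint]{revtex}

\begin{document}

\title{The Classical Heisenberg Antiferromagnet on a Triangular Lattice
at Low Temperatures: Absolute Correlation Length and Density of Free Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the low temperature correlation length of the classical
triangular Heisenberg antiferromagnet without a free parameter.
The one loop corrections to both spin stiffnesses are evaluated in closed
form on the lattice. Combined with the two loop renormalization group and the
exact mass gap of the $O(4)$ model, they fix the amplitude in
$\xi\simeq C\sqrt{T/B}\,e^{B/T}$ at $C=2.767\cdot10^{-4}$. The previous
values were $3\cdot10^{-8}$ (a fit) and $0.314$ (an estimate).
We also compute the fluctuation correction to the scaling dimension of a
$Z_2$ vortex. The density $n_v$ of free vortices follows as
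$\ln(1/n_v)=9\pi^2/(16T^2)+(E_c-14.54)/T+O(\ln T)$, where $E_c$ is the core
energy at $T=0$. This density is nonzero, but too small to affect $C$.
\end{abstract}

\section{Introduction}

The Heisenberg antiferromagnet on a triangular lattice (HAFT) is disordered
at finite temperature by two mechanisms. One is the interaction of spin waves.
Its renormalization group (RG) treatment \cite{ADJM92,ADM92,AWE92} gives
\begin{equation}
\xi\simeq C\sqrt{T/B}\;e^{B/T},\qquad
B=\frac{\sqrt3\,\pi(\pi+2)}{4}=6.994 ,
\label{xi}
\end{equation}
in units of the lattice constant and the exchange constant, but does not
give $C$. The other is the creation of $Z_2$ vortices \cite{KM84}.

The interpretation of simulations depends on the missing constant.
Southern and Young \cite{SY93} fitted Eq.~(\ref{xi}) to data near $T=0.3$
and obtained $C\simeq3\cdot10^{-8}$. Wintel, Everts and Apel
\cite{WEA94,WEA95} attributed the same regime to unbound vortices, with a
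narrow crossover to spin wave behavior at $T\simeq0.28$. From the bare
stiffnesses they estimated $C=0.314$. Kawamura, Yamamoto and Okubo
\cite{KYO10} reached $L=1536$ and proposed a true transition at
$T_v\simeq0.285$. In their picture free vortices disappear at $T_v$, and
$\xi(T_v)\simeq1700$ is a spin wave length. Later work includes simulations
of effective models \cite{CADM01,OK22}, a nonperturbative RG study
\cite{HS14}, and a self-consistent approximation \cite{GS25}. We are not aware
of a calculation of $C$.

Our first result is
\begin{equation}
C=\frac1{32}\sqrt{\frac{\pi(\pi+2)}{3}}\;2^{-3\pi/2}
\exp\left[\frac{11}{4}-\frac{\pi(\pi+8)}{4\sqrt3}\right]
=2.767\cdot10^{-4}.
\label{C}
\end{equation}
The method of matching a microscopic model to an exactly known mass gap is due
to Hasenfratz and Niedermayer \cite{HN90,HN91}. Balog and Forg\'acs
\cite{BF00} applied it to the sigma model needed here, but with the opposite
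sign of the anisotropy and with a ferromagnetic square lattice action.
The new step is the matching for the frustrated lattice itself.

Our second result is the density of free vortices,
\begin{equation}
\ln\frac1{n_v}=\frac{9\pi^2}{16\,T^2}+\frac{E_c-14.54}{T}+O(\ln T).
\label{nv}
\end{equation}
It is known that spin waves make the free energy of an isolated vortex finite
(see Ref.~\cite{PPIK17} and references therein, and Ref.~\cite{O26}).
It has also been argued that vortices drop out of the continuum limit of
$RP^{N-1}$ models \cite{H96,NWS96}, although this is disputed \cite{BFPV20}.
The first term of Eq.~(\ref{nv}) makes these ideas explicit for the HAFT.
The second requires both the lattice matching and the fluctuation spectrum of
the vortex, and appears to be new.

These results are RG derivations, not mathematical theorems. We rely on the
sigma model description of long distances, on the Bethe ansatz value of the
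$O(4)$ mass gap, and on the semiclassical treatment of dilute vortices.

Section II expresses $\xi$ through the renormalized stiffnesses, and Section III
computes them. Section IV treats the vortices and compares with published data.
Section V summarizes.

\section{Correlation Length}

The Hamiltonian is
\begin{equation}
H=\sum_{\bf r}\sum_{j=1}^3{\bf S}_{\bf r}\cdot{\bf S}_{{\bf r}+\delta_j},
\qquad |{\bf S}_{\bf r}|=1 .
\label{H}
\end{equation}
The bond vectors satisfy $\delta_1+\delta_2+\delta_3=0$. The ground states are
${\bf S}_{\bf r}={\bf e}_1\cos{\bf Q}\cdot{\bf r}+{\bf e}_2\sin{\bf Q}\cdot{\bf r}$,
with ${\bf Q}\cdot\delta_j\equiv2\pi/3$. Let $R$ be the rotation matrix with
columns ${\bf e}_1,{\bf e}_2,{\bf e}_3$. Write
$R^{-1}\nabla R=\sum_a\Omega_aK_a$, where the $K_a$ generate rotations.
Symmetry permits two terms of second order in gradients \cite{DR89,ADJM92}:
\begin{equation}
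H_\sigma=\frac12\int d^2r\,
\left[\rho_1(\Omega_1^2+\Omega_2^2)+\rho_3\Omega_3^2\right].
\label{sigma}
\end{equation}
At $T=0$, $\rho_3=2\rho_1=\sqrt3/2$. We use the variables
\begin{equation}
u=\frac{2\pi\rho_1}{T},\quad v=\frac{2\pi\rho_3}{T},\quad
x=\frac vu,\quad s=\sqrt{x-1},\quad u_0=\frac{\sqrt3\,\pi}{2T}.
\end{equation}

Let $\mu$ be the scale of the modified minimal subtraction
($\overline{\rm MS}$) scheme, and let $dl=-d\ln\mu$. The two loop equations are
\cite{ADJM92,CADM01}
\begin{equation}
\frac{du}{dl}=-1+\frac x2-\frac1u\left(1-\frac{3x}2+\frac{5x^2}8\right),
\qquad
\frac{dv}{dl}=-\frac{x^2}2-\frac{x^3}{8u}.
\label{rg}
\end{equation}
They imply $u\,dx/dl=x(1-x)[1+(1-x/2)/u]$. To one loop, the trajectory of the
HAFT is therefore
\begin{equation}
u=\frac{2u_0s}{x},\qquad dl=-\frac{4u_0}{x^2}\,ds ,
\label{traj}
\end{equation}
with $s$ decreasing from 1 towards 0. The initial values, derived in the next
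section, are
\begin{equation}
u(\mu)=u_0-\alpha_1+O(T),\qquad
v(\mu)=2u_0-\alpha_3-\ln\frac{12}{\mu^2}+O(T),
\label{init}
\end{equation}
for $\mu$ of order unity, where
\begin{equation}
\alpha_1=\frac{\pi}{2\sqrt3}+3\ln2-\frac12=2.48634,\qquad
\alpha_3=\frac{4\pi}{\sqrt3}-\frac92=2.75520 .
\label{alpha}
\end{equation}

We disregard vortices until Section IV, so that $R$ can be lifted to $SU(2)$.
At $x=1$, Eq.~(\ref{sigma}) is then the $O(4)$ model with stiffness $4\rho_1$.
The mass gap of the $O(N)$ model is
$(8/e)^{1/(N-2)}\Lambda_{\overline{\rm MS}}/\Gamma(1+\frac1{N-2})$ \cite{HN90}.
For $N=4$ this reads
\begin{equation}
m=\sqrt{\frac{32}{\pi e}}\;\mu\,\sqrt{2u}\;e^{-2u}\,[1+O(1/u)].
\label{o4}
\end{equation}
A proof of the corresponding asymptotics on the square lattice has recently
been announced \cite{OA26}.

For general $x$ we write
\begin{equation}
m=\sqrt{\frac{32}{\pi e}}\;\mu\,\sqrt{2u}\;e^{-uF(x)+G(x)}\,[1+O(1/u)],
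\label{mass}
\end{equation}
with $F(1)=2$ and $G(1)=0$. The mass cannot depend on $l$. The orders $u^0$ and
$u^{-1}$ of this condition are
\begin{equation}
x(x-1)F'=1-\left(1-\frac x2\right)F,\qquad
x(x-1)G'=\frac{2-x}4-\frac{x(4-3x)}8F .
\end{equation}
The homogeneous solution $x/s$ of the first equation is singular at $x=1$ and
is excluded. As substitution confirms, the solutions are
\begin{equation}
F=1+\frac{x\arctan s}{s},\qquad G=\frac{xF-2}4-\frac12\ln x .
\label{FG}
\end{equation}

Higher loops do not alter the amplitude. They change the logarithm of the right
hand side of Eq.~(\ref{mass}) by $O(u^{-2})$ per unit of $l$. Along
Eq.~(\ref{traj}), from the lattice scale down to $u=u_1$, this accumulates to
$O(1/u_1)$. Choose $u_1=T^{-1/2}$. At that point $x-1=O(T)$, so the remaining
anisotropy changes $\ln m$ by $O(u_1T)$, and Eq.~(\ref{o4}) applies. Both errors
vanish as $T\to0$.

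Equation (\ref{mass}) can be tested at $x<1$. For $x\to0$ at fixed $v=p$ it
becomes
\[
m=\frac{8}{e\sqrt{\pi p}}\left(\frac p4\right)^{p/2}\mu\,u^{1-p/2}e^{-u}.
\]
The prefactor is the large $p$ limit of the exact ratio
$m/\Lambda=2^{3-p/2}e^{p/2-1}\Gamma(1+p/2)/(\pi p)$ of Ref.~\cite{BF00}.

Now insert Eq.~(\ref{init}) at $\mu^2=12$. Since $F(2)=1+\pi/2$ and
$F'(2)=1/2$,
\begin{equation}
uF(x)=\frac BT-\frac\pi2\alpha_1-\frac12\alpha_3+O(T),\qquad
G(2)=\frac\pi4-\frac12\ln2 .
\end{equation}
With $u_0=2B/[(\pi+2)T]$ we obtain
\begin{equation}
m=\sqrt{\frac{768}{\pi(\pi+2)}}\;2^{3\pi/2}
\exp\left[\frac{\pi(\pi+8)}{4\sqrt3}-\frac{11}4\right]
\sqrt{\frac BT}\;e^{-B/T}\,[1+O(T)].
\label{m}
\end{equation}

The particles of mass $m$ are spinons \cite{CSS94}. The spin is bilinear in the
$SU(2)$ field and creates them in pairs. Because the $O(4)$ model has no bound
states, the spin correlations decay with the length $\xi=1/(2m)$.
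This gives Eqs.~(\ref{xi}) and (\ref{C}). The Ornstein--Zernike length used in
simulations is smaller than $\xi$ by a universal factor of the $O(4)$ model,
which we do not compute.

\section{Spin Stiffness}

To derive Eq.~(\ref{init}) we compute the response to a twist twice, on the
lattice and in the continuum, with the same infrared regulator. We set
\[
{\bf S}_{\bf r}=\left(\sqrt{1-z_{\bf r}^2}\cos({\bf Q}\cdot{\bf r}+\phi_{\bf r}),\,
\sqrt{1-z_{\bf r}^2}\sin({\bf Q}\cdot{\bf r}+\phi_{\bf r}),\,z_{\bf r}\right),
\]
for which the measure is $d\phi\,dz$. The regulator is a field $h\to0$ directed
along the ground state $\phi=z=0$. With $k_j={\bf k}\cdot\delta_j$,
$X=\sum_j\cos k_j$ and $Y=\sum_j\sin k_j$, the harmonic Hamiltonian is
\begin{equation}
\frac12\sum_{\bf k}\left[(A+h)|\phi_{\bf k}|^2+(D+h)|z_{\bf k}|^2\right],
\qquad A=3-X,\quad D=3+2X .
\end{equation}
The kernel $A$ vanishes at ${\bf k}=0$, and $D$ vanishes at $\pm{\bf Q}$.
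Near each zero the kernel is $3/4$ times the squared distance from it. All three
soft modes thus have the mass $M^2=4h/3$.

Let $\int_k$ be the average over the Brillouin zone. We need
$G_A=\int_k(A+h)^{-1}$ and $G_D=\int_k(D+h)^{-1}$. One integration reduces them to
\[
G_A=\frac1\pi\int_0^{\pi/2}\frac{dt}{\sin t\,\sqrt{3+\sin^2t}},\qquad
G_D=\frac2\pi\int_0^{\pi/2}\frac{dt}{|1+2\cos2t|}.
\]
Near their zeros the denominators are replaced by $\sqrt{3t^2+h}$ and
$2\sqrt{3(t-\pi/3)^2+h}$. The integrals are elementary:
\begin{equation}
G_A=\kappa\ln\frac{48}{M^2},\qquad G_D=2\kappa\ln\frac{12}{M^2},\qquad
\kappa=\frac1{2\sqrt3\,\pi}.
\label{green}
\end{equation}

A twist ${\bf q}$ about the axis $a$ inserts $\exp(q_jK_a)$ into each bond of
Eq.~(\ref{H}), where $q_j={\bf q}\cdot\delta_j$. Note that $\sum_jq_j=0$ and
$\sum_jq_j^2=3q^2/2$. The free energy per site increases by
$\delta f_a=(\sqrt3/4)\rho_a^Mq^2$, which defines $\rho_a^M$.

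For the axis normal to the spin plane, the bond angles become $2\pi/3+q_j$.
To second order,
\[
A\to A+\sum_j\left(\sqrt3\,q_j-\frac{q_j^2}2\right)(1-\cos k_j),\qquad
D\to D-\frac34q^2 .
\]
We expand $\frac T2\int_k\ln[(A+h)(D+h)]$ and use $\int_k(1-\cos k_j)/A=1/3$.
This gives
\begin{equation}
\delta f_3=\frac38q^2-\frac{Tq^2}2\left(\frac34G_D+\frac14+\frac94I_3\right),
\qquad
\frac32q^2I_3=\int_k\frac{[\sum_jq_j(1-\cos k_j)]^2}{A^2}.
\label{f3}
\end{equation}
The integral follows from the bond resistances of a triangular network with
conductances $w_j$ \cite{K02}:
\[
\int_k\frac{1-\cos k_j}{\sum_iw_i(1-\cos k_i)}=\frac{2\vartheta_j}{\pi w_j},
\qquad \tan\vartheta_j\propto w_j,\qquad\sum_j\vartheta_j=\frac\pi2 .
\]
For $w_j=1+q_j$ one has $\vartheta_j=\pi/6+\sqrt3\,q_j/4+O(q^2)$. The terms of
first order yield $I_3=1/3-\sqrt3/(2\pi)$. Hence
\begin{equation}
\rho_3^M=\frac{\sqrt3}2-\frac T{2\pi}\left(\alpha_3+\ln\frac{12}{M^2}\right).
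\label{r3}
\end{equation}

For an axis in the spin plane, take the $x$ axis. The term of order $q^2$ in
$H$ is $-\frac12\sum q_j^2(S^yS'^y+S^zS'^z)$, where the prime marks the other
end of the bond. Contributions oscillating as $e^{2i{\bf Q}\cdot{\bf r}}$ cancel
in the sum over sites. The harmonic averages are
\[
\langle(\phi-\phi')^2\rangle=\frac{2T}3,\qquad\langle z^2\rangle=TG_D,\qquad
\langle zz'\rangle=T\left(\frac16-\frac{G_D}2\right).
\]
This term therefore contributes $\frac3{16}q^2(1-T+TG_D)$ per site.

The term of order $q$ is, up to a sign,
${\cal J}=\sum q_j(S^zS'^y-S^yS'^z)$. Its part linear in the fluctuations
vanishes because $\sum_jq_j=0$. Its quadratic part is
\[
\sum_{\bf r}\cos({\bf Q}\cdot{\bf r})\,\phi_{\bf r}
\sum_jq_j\,(z_{{\bf r}-\delta_j}-z_{{\bf r}+\delta_j}).
\]
Adding $-\langle{\cal J}^2\rangle/2T$ per site, we find
\begin{equation}
\delta f_1=\frac3{16}q^2(1-T+TG_D)-\frac{Tq^2}2I_1,\qquad
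I_1=\int_k\frac{|\nabla_kX|^2}{(D+h)(A_++h)} .
\label{f1}
\end{equation}
Here $A_+=A({\bf k}+{\bf Q})=3+X/2+\sqrt3\,Y/2$.

The integrand of $I_1$ splits into partial fractions. The condition
$k_1+k_2+k_3=0$ implies $\sum_je^{2ik_j}=(X+iY)^2-2(X-iY)$, and therefore
\begin{equation}
4|\nabla_kX|^2=9+6X-3X^2+Y^2
=D\left(7-\frac43X\right)+\frac43A_+(A_+-6-X).
\label{ident}
\end{equation}
It follows that
\begin{equation}
I_1=\int_k\frac{7-4X/3}{4(A_++h)}+\int_k\frac{A_+-6-X}{3(D+h)}-\frac34\kappa .
\label{split}
\end{equation}
The last term comes from the common zero of $A_+$ and $D$. There the two
coefficients $(7-4X/3)/4$ and $(A_+-6-X)/3$ equal $9/4$ and $-3/2$, while
$h\int_k[(A_++h)(D+h)]^{-1}\to\kappa$.

In the first integral of Eq.~(\ref{split}) we shift ${\bf k}$ by $-{\bf Q}$.
In both integrals the terms odd in $Y$ then drop out. The integrals equal
$\frac94G_A-\frac16$ and $-\frac34G_D-\frac1{12}$, so that
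\begin{equation}
I_1=\frac94G_A-\frac34G_D-\frac14-\frac34\kappa,\qquad
\rho_1^M=\frac{\sqrt3}4-\frac T{2\pi}\alpha_1 .
\label{r1}
\end{equation}
The logarithms cancel in $\rho_1^M$, as Eq.~(\ref{rg}) requires at $x=2$.

In the continuum we write $R=\exp(\sum_a\theta_aK_a)$. The pinning field gives
the propagators $T/[\rho_a(k^2+M^2)]$. At $x=2$, a twist about the unit vector
${\bf n}$ turns the energy density into
$\frac12\rho_1\sum_{i=1,2}(\nabla{\bf e}_i+{\bf q}\,{\bf n}\times{\bf e}_i)^2$.
Define
\[
g=\int\frac{d^dk}{(2\pi)^d}\frac1{k^2+M^2}
=2\int\frac{d^dk}{(2\pi)^d}\frac{k_x^2}{(k^2+M^2)^2}.
\]
Its $\overline{\rm MS}$ value is $\ln(\mu^2/M^2)/4\pi$.

The term $\frac12\rho_1q^2[1+({\bf n}\cdot{\bf e}_3)^2]$ shifts $\rho_3$ by
$-2Tg$ and $\rho_1$ by $+Tg$. The term linear in ${\bf q}$ has no part quadratic
in $\theta$ for the normal axis. For the axis 1 this part is
$2\rho_1\theta_2\,{\bf q}\cdot\nabla\theta_3$, which shifts $\rho_1$ by $-Tg$.
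Thus
\begin{equation}
\rho_1^M=\rho_1(\mu),\qquad
\rho_3^M=\rho_3(\mu)-\frac T{2\pi}\ln\frac{\mu^2}{M^2}.
\end{equation}
Comparison with Eqs.~(\ref{r3}) and (\ref{r1}) eliminates $M$ and establishes
Eq.~(\ref{init}).

The same integrals determine the quantity measured in Ref.~\cite{WEA95}, the
axis averaged stiffness $\rho$ of a periodic $L\times L$ system with $L$
divisible by 3. This quantity is rotation invariant, so to order $T$ one simply
omits the three zero modes. Equations (\ref{f3}) and (\ref{f1}) give
\begin{equation}
\rho=\frac1{\sqrt3}-T\left[\frac2{3\sqrt3}\left(1-\frac3{2L^2}\right)
+\frac4{3\sqrt3}I_1+\frac{\sqrt3}2I_3\right]+O(T^2).
\label{finite}
\end{equation}
Here $I_1$ and $I_3$ are momentum sums at $h=0$, and the term $-3\kappa/4$ of
Eq.~(\ref{split}) is absent. For large $L$, Kronecker's limit formula shows that
Eq.~(\ref{green}) holds with
$M=3^{1/4}\Gamma(1/3)^3e^{-\gamma}/(\pi L)=4.522/L$, where $\gamma$ is Euler's
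constant. The square bracket in Eq.~(\ref{finite}) then tends to
\begin{equation}
\frac1{6\pi}\left(2\alpha_1+1+\alpha_3+\ln\frac{12}{M^2}\right)
=\frac{\ln L}{3\pi}+0.4348 .
\label{offset}
\end{equation}
The slope was known \cite{ADJM92,WEA95}. The offset can be used to test our
constants on small lattices.

For $L=3$ and $6$ the sums in Eq.~(\ref{finite}) are short enough to do by hand.
They give $0.497$ and $0.611$, while Eq.~(\ref{offset}) gives $0.551$ and
$0.625$. In both cases the difference is close to $0.49/L^2$.

\section{Free Vortices}

Let $E(r)$ be the minimal excess energy of a lattice vortex in a disk of radius
$r$. We define the core energy by
$E(r)=(\sqrt3\,\pi/4)\ln r+E_c+o(1)$. At finite $T$, let $\zeta(r)$ be the ratio
of the partition functions of the disk with and without a vortex, per unit area
of the core position.

In the coordinates $l=\ln r$ and the polar angle $\sigma$, the Hamiltonian
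(\ref{sigma}) keeps its form and describes a cylinder. Hence
$d\ln\zeta/dl=-\Delta$, where $\Delta$ is the difference of the ground state
energies of the radial transfer matrix in the two topological sectors. The
couplings change by a relative amount $O(1/u)$ per unit of $l$, and can be frozen
in computing $\Delta$. Beyond $r\sim\xi$ the sectors become degenerate and
$\zeta$ saturates at the density of free vortices. Therefore
\begin{equation}
\ln\frac1{n_v}=\frac{E_c}T+\int_0^{\ln\xi}\Delta\,dl+O(\ln T).
\label{int}
\end{equation}
The error includes the normalization of the zero modes and the region
$r\sim\xi$.

Since $\rho_3\ge\rho_1$, the shortest noncontractible loop is a full rotation
about an axis in the spin plane. It contributes $u/2$ to $\Delta$. To include
fluctuations we put $R=e^{\sigma K_1}\exp(\sum_a\theta_aK_a)$. Up to total
derivatives, the quadratic energy density is
\begin{equation}
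\frac{\rho_1}2\left[(\nabla\theta_1)^2+(\nabla\theta_2)^2+x(\nabla\theta_3)^2
+(x-1)\theta_2^2+2x\,\theta_2\partial_\sigma\theta_3\right].
\end{equation}
The mode $\theta_1$ is the same in both sectors. For angular momentum $n$ the
other two frequencies obey
\begin{equation}
(\omega^2-n^2)(\omega^2-n^2-x+1)=xn^2 .
\end{equation}
Their sum is $s$ for $n=0$. For $|n|\ge1$ it is $\sqrt{\lambda_n^2+x}$, with
$\lambda_n=|n|+\sqrt{n^2-1}$. There are no unstable modes. The four zero modes
are generated by spin rotations and by rotations about ${\bf e}_3$, and
contribute only $O(1/u)$ to $\Delta$.

In $2-\epsilon$ dimensions a mode of frequency $\omega$ has the zero point energy
\[
-\frac12\,\Gamma\!\left(\frac{\epsilon-1}2\right)(4\pi)^{(\epsilon-1)/2}
(\mu r)^\epsilon\,\omega^{1-\epsilon}.
\]
For large $n$,
\[
\omega_+^{1-\epsilon}+\omega_-^{1-\epsilon}-2n^{1-\epsilon}
=\frac{1-\epsilon}4\,(x-2-\epsilon x)\,n^{-1-\epsilon}+O(n^{-3}).
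\]
We sum this term over $n\ne0$, using $\sum_{n\ge1}n^{-1-\epsilon}=1/\epsilon+\gamma+O(\epsilon)$.
After the $\overline{\rm MS}$ subtraction it leaves
\[
\frac{x-2}4\ln\frac{\mu re^\gamma}2-\frac x4 .
\]
The $\mu$ dependence cancels that of $u/2$, as it must. With the couplings taken
at $\mu=2e^{-\gamma}/r$, the scaling dimension of the vortex is
\begin{eqnarray}
\Delta&=&\frac u2+\frac s2-\frac x4+\Sigma(x)+O(1/u),\label{Delta}\\
\Sigma(x)&=&\sum_{n\ge1}\left[\sqrt{\lambda_n^2+x}-2n-\frac{x-2}{4n}\right].
\nonumber
\end{eqnarray}
The correction to $u/2$ is $-0.28$ at $x=2$ and $-0.60$ at $x=1$. It must be
kept, because the range of integration in Eq.~(\ref{int}) has length $B/T$.

The first term of Eq.~(\ref{Delta}) is integrated by means of the identity
\begin{equation}
\frac d{dl}\,\frac{u(u+v)}4=-\frac u2-\frac{8-8x-x^2+3x^3}{16}+O(1/u),
\label{total}
\end{equation}
which follows from Eq.~(\ref{rg}). At $r=1$, Eq.~(\ref{init}) gives
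\[
\frac{u(u+v)}4=\frac34u_0^2
-u_0\left[\alpha_1+\frac{\alpha_3+\ln3+2\gamma}4\right]+O(1).
\]
All terms of order $1/u$ integrate to $O(\ln T)$. To the same accuracy, the
terms of order unity can be integrated along Eq.~(\ref{traj}).

The polynomial in Eq.~(\ref{total}) then contributes $-(5-\pi)u_0/4$ to
$\int\Delta\,dl$. The term $s/2-x/4$ contributes $(2-\pi)u_0/4$. Finally,
$\Sigma$ contributes $4u_0J$, with $J=\int_0^1\Sigma\,ds/x^2$. The substitution
$t=s/\sqrt x$ gives
\begin{equation}
J=\sum_{n\ge1}\left[\frac14\sqrt{\lambda_n^2+2}
+n\arcsin\sqrt{\frac{\lambda_n}{4n}}-\frac{\pi+2}4\,n+\frac1{8n}\right]
=-0.2143 .
\end{equation}
The first three terms are $-0.20379$, $-0.00678$ and $-0.00185$. The rest decay
as $-3/(64n^3)$ and add $-0.0019$. Altogether,
\begin{equation}
\int\Delta\,dl=\frac34u_0^2
-u_0\left[\alpha_1+\frac{\alpha_3+\ln3+2\gamma+3}4-4J\right]+O(\ln T).
\end{equation}
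The bracket equals $5.346$. Inserting $u_0=\sqrt3\,\pi/(2T)$ yields
Eq.~(\ref{nv}).

We can now check that vortices were rightly neglected in Section II.
Equations (\ref{xi}) and (\ref{nv}) give
\begin{equation}
n_v\xi^2=\exp\left[-\frac{5.552}{T^2}+\frac{28.53-E_c}T+O(\ln T)\right],
\label{dilute}
\end{equation}
so the free vortices are dilute on the scale $\xi$. At intermediate scales, the
logarithm of the fugacity $r^2\zeta(r)$ has slope $2-\Delta$, which to leading
order increases with $l$. The fugacity is thus largest at an end of the range,
and it is exponentially small in $1/T$ at both ends. Bound pairs consequently
change the stiffnesses only by exponentially small amounts.

A free vortex between the world lines of two spinons gives a factor $-1$.
Averaging over the dilute gas produces a linear potential of slope $2n_v$.
Equivalently, the vorticity function of Ref.~\cite{KM84} obeys an area law with
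this coefficient. As in the Ising model in a weak field \cite{MW78}, the
potential shifts the threshold $2m$ by a relative amount of order
$(n_v/m^2)^{2/3}$. This vanishes as $T\to0$, and $C$ is unchanged.

Table \ref{tab} compares our result with published data. The amplitude fitted
in Ref.~\cite{SY93} is too small by a factor of about $9000$. The regime near
$T=0.3$ is therefore not the asymptotic spin wave regime, as Wintel {\it et al.}
maintained. Their own estimate of $C$ is too large by a factor of about $1100$.
The length $1700$ of Ref.~\cite{KYO10} lies a factor $1500$ below the asymptotic
spin wave value. This speaks against its interpretation as a pure spin wave
length. The comparison is an extrapolation, however, since the $O(T)$ correction
in Eq.~(\ref{m}) is not known.

\begin{table}
\caption[]{\label{tab}
Asymptotic decay length from Eqs.~(\ref{xi}) and (\ref{C}), and published Monte
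Carlo values of the Ornstein--Zernike length.}
\begin{tabular}{cccc}
$T$ & Eqs.~(\ref{xi}), (\ref{C}) & Monte Carlo & Ref.\\ \hline
0.285 & $2.5\cdot10^6$ & $\simeq1700$ & \cite{KYO10}\\
0.300 & $7.6\cdot10^5$ & $105\pm12$ & \cite{WEA95}\\
0.320 & $1.8\cdot10^5$ & $22.7\pm2.0$ & \cite{WEA95}\\
\end{tabular}
\end{table}

Equation (\ref{dilute}) also suggests why a crossover can resemble a transition.
Its two terms are large and of opposite sign. As an illustration, take the core
energy $1.65$ quoted in Ref.~\cite{KYO10}. The terms then cancel at
$T\approx0.21$, where $n_v\xi^2$ changes by a factor $e$ within
$\delta T\approx0.002$. The omitted terms are not small at this temperature, so
this is not a determination of the crossover point.

\section{Summary}

We have evaluated the order $T$ corrections to both stiffnesses of the HAFT in
closed form. They fix the amplitude of the low temperature correlation length,
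Eq.~(\ref{C}), for which earlier values differed by seven orders of magnitude.
They also fix the offset of the finite size stiffness, Eq.~(\ref{offset}).
Together with the scaling dimension (\ref{Delta}), they give both power law terms
in $\ln(1/n_v)$, Eq.~(\ref{nv}), in terms of one zero temperature energy.

Within the RG description, free vortices are present at all sufficiently low
positive temperatures. Their separation grows as $\exp[9\pi^2/(32T^2)]$ to
leading order in the exponent, much faster than $\xi$. We have not computed
$E_c$, the amplitude of $\chi({\bf Q})$, or the $O(T)$ correction to $\xi$.
The last requires a two loop lattice calculation and is needed for a quantitative
theory near $T=0.28$.

\end{document}
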